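# Lower semicontinuity of damage-dependent plastic dissipation by integration by parts

Claude

*Autonomous unpublished manuscript*

## 1. Statement and background

Let $\Omega\subset\mathbb R^n$ be bounded and open, and let $1<\gamma<\infty$. Matrices carry the Frobenius product $A:B$ and norm $|A|$. The space $BD(\Omega)$ consists of the $u\in L^1(\Omega;\mathbb R^n)$ whose symmetrised gradient $Eu$ is a finite measure.

Two classical facts are needed to define the functional below. They are the only fine properties we use.

* **(F1)** If $\alpha\in W^{1,1}(\Omega)$, then $\mathcal H^{n-1}$-almost every $x\in\Omega$ is a Lebesgue point of $\alpha$. We denote the Lebesgue value by $\tilde\alpha(x)$. For $\alpha\in W^{1,\gamma}(\Omega)$, it agrees $\mathcal H^{n-1}$-a.e. with the quasicontinuous representative [EG, §§4.7, 4.8, 5.6.3].
* **(F2)** If $u\in BD(\Omega)$, then $|Eu|$ vanishes on $\mathcal H^{n-1}$-null sets [ACD, §3].

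**Theorem 1.** *Let $V:\mathbb R\to[0,+\infty]$ be lower semicontinuous. Suppose that $\alpha_k\rightharpoonup\alpha$ in $W^{1,\gamma}(\Omega)$, that $u_k,u\in BD(\Omega)$, and that $u_k\to u$ in $L^1$. Then*
$$
\int_\Omega V(\tilde\alpha)\,d|Eu|\le\liminf_{k\to\infty}\int_\Omega V(\tilde\alpha_k)\,d|Eu_k|. \tag{1}
$$

**Previous results.** For $u_k$ converging weakly\* in $BD$, results of this type are due to Crismale [C] for $\gamma>n$ and to Crismale and Orlando [CO1] for $\gamma=n$. Both papers allow more general dependence on the strain. Inequality (1) for every $\gamma>1$, again under weak\* convergence, is the main theorem of Crismale and Orlando [CO2, Theorem 1.1].

The proof in [CO2], which builds on [DOT], is the simplest I know of; I have not been able to search the later literature. It slices $u_k$ and $\alpha_k$ along lines and identifies the slices of the precise representatives. A penalised Fatou argument then gives compactness along line-dependent subsequences, and Reshetnyak's theorem is applied on each line. Finally, the directions are reassembled using a dense family of frames and a localisation lemma for superadditive set functions.

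**What is new.** We replace all these steps by an integration by parts. It rests on one observation: if $F:\mathbb R^n\to\mathbb R^n$ has a *symmetric* Jacobian, then for smooth $v$
$$
\operatorname{div}F(v)=\sum_{i,j}\partial_jF^i(v)\,\partial_iv^j=DF(v):Ev. \tag{2}
$$
If $F$ is also bounded and Lipschitz, then $F(u_k)$ converges strongly in every $L^r$ with $r<\infty$. It can therefore be paired with gradients converging weakly in $L^\gamma$, however close $\gamma$ is to $1$.

Section 2 contains the whole proof, which needs no bound on $|Eu_k|(\Omega)$. Section 3 is a by-product. It proves the other theorem of [CO2] assuming only *weak* convergence of the elastic strains, a case left open there.

**Credit for ideas.** Truncating $u\cdot\xi$ and differentiating only in the direction $\xi$ underlies Dal Maso's definition of $GBD$ [D]. Our fields $F$ are sums of such truncations over an orthonormal frame, and frames are also used in [DOT, CO2]. Deriving semicontinuity from a chain rule and integration by parts is a known method for scalar problems; see [DL, DFV]. No result from these papers is used.

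## 2. Proof of Theorem 1

Let $B$ be a symmetric matrix with $|B|\le1$. Write $B=\sum_i b_i\,\xi_i\otimes\xi_i$ with $(\xi_i)$ orthonormal. For $m\in\mathbb N$ set
$$
F_m(z)=\sum_{i=1}^n b_i\,m\sin\Big(\frac{z\cdot\xi_i}{m}\Big)\xi_i,
\qquad\text{so that}\qquad
DF_m(z)=\sum_{i=1}^n b_i\cos\Big(\frac{z\cdot\xi_i}{m}\Big)\xi_i\otimes\xi_i .
$$
Then $DF_m$ is symmetric and $|DF_m|\le1$. Moreover $|F_m(z)|\le\min\{m,|z|\}$, and $F_m(z)\to Bz$ as $m\to\infty$. Define
$$
I_m(v,\psi)=-\int_\Omega F_m(v)\cdot\nabla\psi\,dx .
$$

**Lemma.** *Let $v\in BD(\Omega)$, and let $\psi\in W^{1,1}(\Omega)$ be bounded with compact support in $\Omega$. Then*
$$
\text{(a)}\quad |I_m(v,\psi)|\le\int_\Omega|\tilde\psi|\,d|Ev|,
\qquad\quad
\text{(b)}\quad \lim_{m\to\infty}I_m(v,\psi)=\int_\Omega\tilde\psi\,d(B:Ev).
$$

*Proof.* A subscript $\varepsilon$ denotes convolution with a standard even mollifier.

Suppose first that $\psi$ is smooth. Integration by parts and (2) give, for small $\varepsilon$,
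$$
|I_m(v_\varepsilon,\psi)|=\Big|\int\psi\,DF_m(v_\varepsilon):(Ev)_\varepsilon\,dx\Big|\le\int|\psi|_\varepsilon\,d|Ev| .
$$
Letting $\varepsilon\to0$ proves (a). Statement (b) holds because $F_m(v)\to Bv$ in $L^1$ by dominated convergence, and $\operatorname{div}(Bv)=B:Ev$.

For general $\psi$, we have $\nabla\psi_\varepsilon\to\nabla\psi$ in $L^1$. Also $\psi_\varepsilon\to\tilde\psi$ boundedly at all Lebesgue points, hence in $L^1(|Ev|)$ by (F1) and (F2). So (a) passes from $\psi_\varepsilon$ to $\psi$. Applying (a) to $\psi-\psi_\varepsilon$ shows that $I_m(v,\psi_\varepsilon)\to I_m(v,\psi)$ uniformly in $m$. So (b) passes to $\psi$ as well. ∎

*Proof of Theorem 1.* The function $V$ is the increasing limit of the bounded, nonnegative Lipschitz functions $V_j(t)=\inf_s\{\min(V(s),j)+j|t-s|\}$. If (1) holds for each $V_j$, it holds for $V$ by monotone convergence. We may thus assume that $V$ is bounded and Lipschitz.

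Put $w_k=V(\alpha_k)$ and $w=V(\alpha)$. Then $\tilde w_k=V(\tilde\alpha_k)$ at every Lebesgue point of $\alpha_k$, and likewise for $w$. The sequence $w_k$ is bounded in $W^{1,\gamma}$ and converges to $w$ in $L^1_{\rm loc}$ by Rellich's theorem. Hence $w_k\rightharpoonup w$ in $W^{1,\gamma}$.

Let $L$ be the right-hand side of (1), which we may assume finite. Along a subsequence realising $L$, the measures $\tilde w_k|Eu_k|$ converge weakly\* to a measure $\mu\ge0$ with $\mu(\Omega)\le L$.

Fix $B$ as above and $0\le\varphi\in C_c^\infty(\Omega)$. For fixed $m$, the functions $F_m(u_k)$ are uniformly bounded and converge to $F_m(u)$ in $L^1$, hence in $L^{\gamma/(\gamma-1)}$. Since $\nabla(\varphi w_k)\rightharpoonup\nabla(\varphi w)$ in $L^\gamma$, part (a) gives
$$
I_m(u,\varphi w)=\lim_k I_m(u_k,\varphi w_k)\le\lim_k\int_\Omega\varphi\,\tilde w_k\,d|Eu_k|=\int_\Omega\varphi\,d\mu. \tag{3}
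$$
Now let $m\to\infty$ and use (b). As $\varphi\ge0$ is arbitrary, the finite matrix-valued measure $\lambda=\tilde w\,Eu$ satisfies $B:\lambda\le\mu$.

This holds for every symmetric $B$ with $|B|\le1$, so $|\lambda(S)|\le\mu(S)$ for every Borel set $S\subset\Omega$. By the definition of total variation,
$$
\int_\Omega V(\tilde\alpha)\,d|Eu|=|\lambda|(\Omega)\le\mu(\Omega)\le L. \qquad∎
$$

## 3. A by-product: weakly converging elastic strains

Theorem 3.3 of [CO2] is the analogue of (1) for plastic strains, assuming strong $L^2$ convergence of the elastic strains. Remark 3.4 there explains that the existence theory for quasi-static evolutions calls for weak convergence instead. Our proof covers this case with one extra term.

**Theorem 2.** *In the setting of Theorem 1, let $Eu_k=e_k+p_k$ and $Eu=e+p$ in $\Omega$, where $e_k,e$ are symmetric matrix fields and $e_k\rightharpoonup e$ weakly in $L^2$.*

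*(i) We have*
$$
\int_\Omega V(\tilde\alpha)\,d|p|\le\liminf_{k\to\infty}\int_\Omega V(\tilde\alpha_k)\,d|p_k| .
$$

*(ii) Suppose also that $\Omega$ is Lipschitz with outer normal $\nu$, that $\Gamma\subset\partial\Omega$ is relatively open, and that $g\in H^1(\Omega;\mathbb R^n)$. On $\Gamma$, set*
$$
p_k=(g-u_k)\odot\nu\,\mathcal H^{n-1},\qquad p=(g-u)\odot\nu\,\mathcal H^{n-1},
$$
*where $\odot$ is the symmetrised tensor product. Then the same inequality holds on $\Omega\cup\Gamma$, with all boundary values understood as traces.*

*Proof.* (i) For $v\in BD(\Omega)$ and a symmetric field $f\in L^2$, put $q=Ev-f$ and
$$
J_m(v,f,\psi)=I_m(v,\psi)-\int_\Omega\psi\,DF_m(v):f\,dx .
$$
We claim that, for $\psi$ as in the Lemma,
$$
|J_m(v,f,\psi)|\le\int_\Omega|\tilde\psi|\,d|q|,
\qquad
\lim_{m\to\infty} J_m(v,f,\psi)=\int_\Omega\tilde\psi\,d(B:q). \tag{4}
$$
For smooth $\psi$, identity (2) gives
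$$
|J_m(v_\varepsilon,f_\varepsilon,\psi)|=\Big|\int\psi\,DF_m(v_\varepsilon):q_\varepsilon\,dx\Big|\le\int|\psi|_\varepsilon\,d|q| .
$$
Since $DF_m$ is bounded and Lipschitz, $DF_m(v_\varepsilon)\to DF_m(v)$ in $L^2_{\rm loc}$. Also $f_\varepsilon\to f$ in $L^2_{\rm loc}$, so the bound in (4) follows. The limit in (4) holds because $F_m(v)\to Bv$ in $L^1$ and $DF_m(v)\to B$ in $L^2$.

Both statements extend to general $\psi$ exactly as in the Lemma, because $\psi_\varepsilon\to\psi$ in $L^2$ and $|q|$ vanishes on $\mathcal H^{n-1}$-null sets. This proves (4).

Now reduce to bounded Lipschitz $V$ and a finite lower limit $L$, and define $w_k,w$ as before. Along a subsequence, $\tilde w_k|p_k|$ converges weakly\* to some $\mu$ with $\mu(\Omega)\le L$. For $0\le\varphi\in C_c^\infty(\Omega)$, the fields $\varphi w_kDF_m(u_k)$ are uniformly bounded and converge to $\varphi w\,DF_m(u)$ in $L^1$, hence in $L^2$. They can therefore be paired with $e_k\rightharpoonup e$, and (3) becomes
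$$
J_m(u,e,\varphi w)=\lim_kJ_m(u_k,e_k,\varphi w_k)\le\int_\Omega\varphi\,d\mu .
$$
Letting $m\to\infty$ gives $B:(\tilde w\,p)\le\mu$ for every symmetric $B$ with $|B|\le1$. As before, $\int_\Omega\tilde w\,d|p|\le\mu(\Omega)\le L$.

(ii) Take an open ball $U\supset\overline\Omega$. Extend $\alpha_k$, $\alpha$ and $g$ to $U$ by bounded linear Sobolev extension operators. The Lebesgue values of the extensions agree with the traces $\mathcal H^{n-1}$-a.e. on $\partial\Omega$. Outside $\Omega$, extend $u_k,u$ by $g$ and $e_k,e$ by $Eg$.

By the trace theorem in $BD$ [T, Chapter II; B], the extended $u_k$ lies in $BD(U)$, and the restriction of $Eu_k$ to $\partial\Omega$ is $(g-u_k)\odot\nu\,\mathcal H^{n-1}$. The same holds for $u$. Thus, on the open set $\Omega'=U\setminus(\partial\Omega\setminus\Gamma)$, the measures $Eu_k-e_k$ and $Eu-e$ are $p_k$ and $p$ extended by zero outside $\Omega\cup\Gamma$. Apply (i) on $\Omega'$. ∎

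## References

* [ACD] L. Ambrosio, A. Coscia, G. Dal Maso, *Fine properties of functions with bounded deformation*, Arch. Rational Mech. Anal. 139 (1997).
* [B] J.-F. Babadjian, *Traces of functions of bounded deformation*, Indiana Univ. Math. J. 64 (2015).
* [C] V. Crismale, *Globally stable quasistatic evolution for a coupled elastoplastic-damage model*, ESAIM Control Optim. Calc. Var. 22 (2016).
* [CO1] V. Crismale, G. Orlando, *A Reshetnyak-type lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,n}$*, NoDEA 25 (2018).
* [CO2] V. Crismale, G. Orlando, *A lower semicontinuity result for linearised elasto-plasticity coupled with damage in $W^{1,\gamma}$, $\gamma>1$*, arXiv (2019).
* [D] G. Dal Maso, *Generalised functions of bounded deformation*, J. Eur. Math. Soc. 15 (2013).
* [DFV] V. De Cicco, N. Fusco, A. Verde, *On $L^1$-lower semicontinuity in $BV$*, J. Convex Anal. 12 (2005).
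* [DL] V. De Cicco, G. Leoni, *A chain rule in $L^1(\mathrm{div};\Omega)$ and its applications to lower semicontinuity*, Calc. Var. Partial Differential Equations 19 (2004).
* [DOT] G. Dal Maso, G. Orlando, R. Toader, *Lower semicontinuity of a class of integral functionals on the space of functions of bounded deformation*, Adv. Calc. Var. 10 (2017).
* [EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.
* [T] R. Temam, *Mathematical Problems in Plasticity*, Gauthier-Villars, 1985.
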